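\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Col}{Col}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\rest}{\upharpoonright}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\gcut}{\textup{\textsf{cut}}}
\newcommand{\gchoose}{\textup{\textsf{choose}}}
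\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\GCH}{\textup{\textsf{GCH}}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\SC}{\mathsf{SC}}

\title{On the Extent of Determinacy for Cut and Choose Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the lengths and widths at which the cut and choose game can be determined on all complete Boolean algebras. Levine used a proper class of supercompact cardinals to make $\G^\mu_{<\lambda}(\B)$ determined for all $\B$, all successor cardinals $\lambda$, and all $\mu<\lambda$. From the same hypothesis we obtain determinacy for all regular $\lambda$ with $\mu\le\lambda$ and all $\lambda$ of countable cofinality with $\mu<\lambda$. We prove that this is optimal: Levine's conclusion implies $\GCH$ and refutes every other instance. We show in $\ZFC$ that the game with a final round has an undetermined instance at every infinite length, which answers a question of Dobrinen, and that the limit game has one at every singular cardinal of uncountable cofinality. At a single regular uncountable length $\lambda$, the largest consistent width is $\lambda^+$. We also prove a conjecture of Levine.
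\end{abstract}

\maketitle

\section{Introduction}

In the cut and choose game, which goes back to Ulam \cite{Ulam}, the player $\gcut$ repeatedly splits an object into pieces, and the player $\gchoose$ selects a piece each time and tries to have something left at the end. Jech studied the game on complete Boolean algebras \cite{Jech1984}. He showed that $\gcut$ wins the game of length $\omega$ exactly when the algebra adds a real, and he asked for an algebra on which neither player wins. Zapletal found one in $\ZFC$ \cite{Zapletal}. Dobrinen asked for $\ZFC$ examples at uncountable lengths $\lambda$ \cite[page 69]{Dobrinen2007}, and she obtained examples when $\lambda^{<\lambda}=\lambda$ \cite{Dobrinen2007,Dobrinen2008}. Levine recently treated regular $\lambda$ under other hypotheses, such as approachability at $\lambda^+$ \cite[Section 3]{Levine}.

Levine also discovered that the game behaves differently when it has no final round. Let $\Det(\gamma,\mu)$ say that on every complete Boolean algebra, the game is determined when $\gcut$ splits into $\mu$ pieces and $\gchoose$ has to survive at all stages before $\gamma$. Extending another theorem of Zapletal, Levine obtained from a proper class of supercompact cardinals a model of $\Det(\lambda,\mu)$ for all successor cardinals $\lambda$ and all $\mu<\lambda$ \cite[Theorem 2.14]{Levine}. We determine how far this theorem can be extended. From the same hypothesis, we obtain a model in which, for every ordinal $\gamma>\omega$ and every cardinal $\mu\ge2$, the statement $\Det(\gamma,\mu)$ holds \emph{if and only if} one of the following does:
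\begin{enumerate}[(A)]
\item $\gamma$ is a regular cardinal and $\mu\le\gamma$;
\item $\gamma$ is a cardinal of countable cofinality and $\mu<\gamma$.
\end{enumerate}
Moreover, every model of Levine's conclusion satisfies $\GCH$ and fails $\Det(\gamma,\mu)$ at all pairs outside this list.

Section~\ref{sec-det} contains the consistency results. The model for (A) and (B) is given in Theorem~\ref{global}, and its construction is close to Levine's. At a single regular $\lambda$, a strongly compact cardinal suffices (Proposition~\ref{local}), and a different forcing reaches width $\lambda^+$ (Theorem~\ref{wide}).

Section~\ref{sec-undet} contains the converse results, all proved in $\ZFC$. Theorem~\ref{final-round} answers Dobrinen's question for all infinite cardinals. Theorem~\ref{limits} shows that, apart from (A) and (B), only the pairs $(\lambda,\lambda^+)$ with $\lambda$ regular can be consistent. Theorem~\ref{optimal} shows that Levine's conclusion excludes those pairs too. Corollary~\ref{conj} proves his conjecture that $\Det(\aleph_{\omega+1},2)$ can fail.

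\subsection{Definitions and Notation}

For background on forcing and large cardinals, see \cite{Jech2003,Cummings}. A poset is \emph{$\lambda$-distributive} if it adds no $\lambda$-sequences of ordinals. It is \emph{$<\lambda$-closed} if descending sequences of length less than $\lambda$ have lower bounds. A game on a poset is played on its regular open algebra. We let $\Theta$ denote a sufficiently large regular cardinal, and we equip $H(\Theta)$ with a well-ordering.

\begin{definition}
Let $\B$ be a complete Boolean algebra, let $\gamma$ be an ordinal, and let $2\le\nu\le\mu$ be cardinals. A \emph{$\mu$-partition} is a sequence $\seq{b_i}{i<\mu}$ of pairwise disjoint, possibly zero, elements with join $1_\B$. In the game $\G^{\mu,<\nu}_{<\gamma}(\B)$, $\gcut$ opens with some $\bar b\ne0_\B$. In round $\xi<\gamma$ he plays a $\mu$-partition $\seq{b^\xi_i}{i<\mu}$, and $\gchoose$ answers with some $B_\xi\in[\mu]^{<\nu}$. She wins the run if the \emph{meet}
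\[
\bar b\wedge\bigwedge_{\xi<\eta}\bigvee_{i\in B_\xi}b^\xi_i
\]
of the first $\eta$ rounds is nonzero for every $\eta<\gamma$.

We omit $\nu$ when $\nu=2$, so that $\gchoose$ selects one piece. We write $\G^\mu_\gamma(\B)$ for $\G^\mu_{<\gamma+1}(\B)$, the game with a final round. We let $\Det(\gamma,\mu)$ be the statement that $\G^\mu_{<\gamma}(\B)$ is determined for every complete Boolean algebra $\B$.
\end{definition}

A player \emph{wins a game} if that player has a winning strategy. It makes no difference if $\gcut$ partitions the current meet instead of $1_\B$. Decreasing the length $\gamma$ or the width $\mu$ can only help $\gchoose$, and she always wins if $\gamma\le\omega$.

A $\mu$-partition amounts to a name $\dot x$ for a member of a given ground model set of size $\mu$. When $\gcut$ plays it, we say that he \emph{asks for} $\dot x$. If $\gchoose$ answers $x$, all later meets force $\dot x=x$. Suppose $\lambda$ is regular and $\sigma$ is a winning strategy for $\gchoose$ in $\G^\mu_{<\lambda}(\B)$ or $\G^\mu_\lambda(\B)$. A \emph{position} $p$ is then an opening move followed by fewer than $\lambda$ complete rounds played according to $\sigma$, and $[p]$ denotes its meet.

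\begin{lemma}\label{basic}
Let $\B$ be a complete Boolean algebra.
\begin{enumerate}
\item If $\B$ is $|\gamma|$-distributive, then $\gcut$ does not win $\G^\mu_{<\gamma}(\B)$.
\item Suppose $\rho$ is an infinite cardinal and the ordinal product $\rho\cdot\eta$ is below $\gamma$ for all $\eta<\gamma'$. If $\gchoose$ wins $\G^2_{<\gamma}(\B)$, then she wins $\G^{2^\rho}_{<\gamma'}(\B)$.
\item Suppose $\lambda$ is singular. If $\gchoose$ wins $\G^2_\lambda(\B)$, or if $\cf\lambda>\omega$ and she wins $\G^2_{<\lambda}(\B)$, then she wins $\G^\lambda_\omega(\B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a strategy for $\gcut$, force below its opening move, and let $\gchoose$ always select the piece in the generic filter. By distributivity the resulting run and its initial segments lie in $V$. All of its meets are in the generic filter, so she wins this run.

(2) To answer a question about a member of ${}^\rho2$, she asks her binary strategy for its $\rho$ digits.

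(3) Let $\seq{\lambda_i}{i<\cf\lambda}$ be cofinal in $\lambda$. Given a name $\dot\alpha$ for an ordinal below $\lambda$, she asks her binary strategy whether $\dot\alpha<\lambda_i$, for each $i$. The meet is nonzero, so the answer is positive for some $i$. She then asks whether $\dot\alpha=\beta$, for each $\beta<\lambda_i$. This decides $\dot\alpha$ in fewer than $\lambda$ rounds. Repeating this $\omega$ times takes at most $\lambda$ rounds, and fewer if $\cf\lambda>\omega$.
\end{proof}

\section{Extending a Theorem of Levine}\label{sec-det}

Throughout this section, $\lambda$ is a regular uncountable cardinal.

\subsection{Compactness for Winning Strategies}

We first put the game in a form that does not mention completeness of the algebra, since forcing can destroy completeness.

\begin{definition}
A \emph{system} on $X\times Y$ is a family $\F\subseteq[X\times Y]^{<\lambda}$ closed under subsets. For nonempty $Z\subseteq X$, a \emph{solution on $Z$} is a function $f:Z\to Y$ with $[f]^{<\lambda}\subseteq\F$. In the game $\Gamma(\F,Z)$, $\gcut$ plays $x_\xi\in Z$ and $\gchoose$ answers $y_\xi\in Y$, for $\xi<\lambda$. She wins if $\{(x_\xi,y_\xi)\mid\xi<\eta\}\in\F$ for all $\eta<\lambda$.
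\end{definition}

After an opening move $\bar b$, the game $\G^{\mu,<\nu}_{<\lambda}(\B)$ has the form $\Gamma(\F_{\bar b},X)$. Here $X$ is the set of $\mu$-partitions, $Y=[\mu]^{<\nu}$, and $\F_{\bar b}$ consists of the sets of fewer than $\lambda$ rounds whose meet with $\bar b$ is nonzero. Part (2) of the next lemma is a version of \cite[Lemma 2.13]{Levine}.

\begin{lemma}\label{systems}
Let $\F$ be a system on $X\times Y$ and let $\emptyset\ne Z\subseteq X$.
\begin{enumerate}
\item If there is a solution on $Z$, then $\gchoose$ wins $\Gamma(\F,Z)$. If $|Z|\le\lambda$ and $\gcut$ does not win $\Gamma(\F,X)$, then there is a solution on $Z$.
\item If $V[H]$ is an extension by $<\lambda$-closed forcing, then $\gchoose$ wins $\Gamma(\F,Z)$ in $V$ if and only if she wins it in $V[H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the first claim, she answers according to the solution. For the second, let $\gcut$ list all of $Z$. There is a run in which $\gchoose$ defeats this strategy. Let $f(x)$ be her first answer to $x$ in that run. Since $\lambda$ is regular, $f$ is a solution.

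(2) No partial runs are added, so a winning strategy in $V$ still wins in $V[H]$. Conversely, let $p$ force that $\dot\sigma$ is a winning strategy. In $V$, $\gchoose$ builds a descending sequence of conditions below $p$ that decide the successive answers of $\dot\sigma$, and she plays these answers. Each proper initial segment of the run is forced by some condition to follow $\dot\sigma$, so it yields a member of $\F$.
\end{proof}

\begin{definition}
For $\kappa>\lambda$, let $\SC(\lambda,\kappa)$ be the following form of generic strong compactness. For every set $X$, some extension by $<\lambda$-closed forcing has an elementary embedding $j:V\to M$, with $M$ transitive and critical point $\kappa$, and a set $Z\in M$ such that $j[X]\subseteq Z\subseteq j(X)$ and $|Z|^M<j(\kappa)$.
\end{definition}

The next argument is in the spirit of the game reflection principles of K\"onig \cite{Koenig} and of Fuchino, Ottenbreit Maschio Rodrigues, and Sakai \cite{FOS}.

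\begin{lemma}\label{compact}
Assume $\SC(\lambda,\kappa)$. Let $\F$ be a system on $X\times Y$ with $|Y|<\kappa$. If $\gchoose$ wins $\Gamma(\F,Z)$ for all nonempty $Z\in[X]^{<\kappa}$, then she wins $\Gamma(\F,X)$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is an ordinal below $\kappa$. Take $j$, $M$, and $Z$ for $X$ in an extension $V[H]$. By elementarity, $M$ has a winning strategy $\sigma$ for $\gchoose$ in $\Gamma(j(\F),Z)$. In $V[H]$, let her play $\Gamma(\F,X)$ by applying $j$ to the moves of $\gcut$ and consulting $\sigma$.

Every partial run $s$ lies in $V$, and $j(s)$ is obtained from $s$ by applying $j$ to the moves of $\gcut$. By induction, $j(s)$ is a partial run in $M$ that follows $\sigma$. So her answers are always defined. The set of rounds of $j(s)$ is in $j(\F)$, and hence the set of rounds of $s$ is in $\F$. Thus she wins in $V[H]$, and Lemma~\ref{systems}(2) applies.
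\end{proof}

\begin{corollary}\label{sc-det}
If $\SC(\lambda,\lambda^+)$ holds and $\lambda^{<\lambda}=\lambda$, then $\G^{\mu,<\nu}_{<\lambda}(\B)$ is determined for all complete $\B$ and all $2\le\nu\le\mu\le\lambda$.
\end{corollary}

\begin{proof}
We have $|[\mu]^{<\nu}|\le\lambda$. If $\gcut$ does not win, apply Lemmas~\ref{systems}(1) and~\ref{compact} to each $\F_{\bar b}$.
\end{proof}

This already reduces the hypothesis of \cite[Theorem 2.12]{Levine} from supercompactness to strong compactness.

\begin{proposition}\label{local}
If $\kappa>\lambda$ is strongly compact, then $\Col(\lambda,<\kappa)$ forces that $\G^{\mu,<\nu}_{<\lambda}(\B)$ is determined for all complete $\B$ and all $2\le\nu\le\mu\le\lambda$.
\end{proposition}

\begin{proof}
The collapse forces $\kappa=\lambda^+$ and $\lambda^{<\lambda}=\lambda$. Given $\chi\ge\kappa$, let $j:V\to M$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $[\chi]^{<\kappa}$. Then $M$ is closed under $\kappa$-sequences, and $j[\chi]$ is covered by a set of size less than $j(\kappa)$ in $M$. The embedding lifts after forcing with the $<\lambda$-closed poset $\Col(\lambda,[\kappa,j(\kappa)))$. So $\SC(\lambda,\kappa)$ holds after the collapse.
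\end{proof}

\subsection{Lifting Embeddings and a Global Model}

\begin{theorem}\label{global}
If there is a proper class of supercompact cardinals, then there is a class forcing extension satisfying $\ZFC+\GCH$ in which $\G^{\mu,<\nu}_{<\gamma}(\B)$ is determined for all complete $\B$, all pairs $(\gamma,\mu)$ satisfying \textup{(A)} or \textup{(B)}, and all $2\le\nu\le\mu$.
\end{theorem}

We use absorption in the following form.

\begin{fact}[{see \cite[Section 14]{Cummings}}]\label{absorb}
If $\R$ is $<\lambda$-closed, $\chi>\lambda$, and $|\R|\le\chi=\chi^{<\lambda}$, then $\R\times\Col(\lambda,\chi)$ is forcing equivalent to $\Col(\lambda,\chi)$.
\end{fact}

The following lifting argument is standard; compare the indestructible generic supercompactness of \cite{CFM}.

\begin{lemma}\label{lift}
Let $\kappa>\lambda$ be supercompact and let $G$ be $\Col(\lambda,<\kappa)$-generic. Let $\R\in V[G]$ be $<\lambda$-closed, and let $K$ be $\R$-generic over $V[G]$. For arbitrarily large $\chi$, there are an extension $V[G^*]$ of $V[G][K]$ by $<\lambda$-closed forcing and an elementary $j:V[G]\to M^*\subseteq V[G^*]$ such that:
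\begin{enumerate}
\item $j$ has critical point $\kappa$, and $M^*$ is closed under $<\lambda$-sequences in $V[G^*]$;
\item $K$, $j\rest\R$, and $j\rest\chi$ are in $M^*$, where $\R$ and $\chi$ have size at most $\lambda$.
\end{enumerate}
If $j[K]$ has a lower bound in $j(\R)$ for all such $j$, then $\SC(\lambda,\kappa)$ holds in $V[G][K]$. In particular, this is so if $\R$ is $<\kappa$-directed closed.
\end{lemma}

\begin{proof}
Take $\chi=\chi^{<\lambda}>\kappa$ such that $\R$ has a name in $H(\chi)$. Let $j:V\to M$ witness that $\kappa$ is $\chi$-supercompact. The poset $\Col(\lambda,[\kappa,j(\kappa)))$ has $\Col(\lambda,\chi)$ as a factor. By Fact~\ref{absorb}, a $<\lambda$-closed forcing over $V[G][K]$ gives a model $V[G^*]$, where $G^*\supseteq G$ is $\Col(\lambda,<j(\kappa))$-generic and $K$ lies in the extension of $V[G]$ by that factor. Lift $j$ to $V[G]\to M^*=M[G^*]$.

Every $<\lambda$-sequence of ordinals in $V[G^*]$ lies in $V$, and hence in $M$. This gives (1). For (2), $K$ has a name in $H(\chi^+)\subseteq M$, and $j\rest\R$ is computed from $G^*$ and the restriction of $j$ to a set of at most $\chi$ names.

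By (1), $j(\R)$ is $<\lambda$-closed in $V[G^*]$. Forcing below a lower bound of $j[K]$ lifts $j$ to $V[G][K]$, and the lifted embedding witnesses $\SC(\lambda,\kappa)$ for sets of size at most $\chi$. Finally, $j[K]$ is a directed set of size less than $j(\kappa)$ in $M^*$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
We define a class iteration with inverse limits at all limit stages. Let $\lambda_0=\omega_1$ and let $\P_0$ be trivial. Let $\lambda_{\alpha+1}$ be the least supercompact cardinal above $\lambda_\alpha$ and $|\P_\alpha|$, and let
\[
\P_{\alpha+1}=\P_\alpha*\dot{\Col}(\lambda_\alpha,<\lambda_{\alpha+1}).
\]
For limit $\alpha$, let $\lambda_\alpha$ be the least regular cardinal that is at least $\sup_{\beta<\alpha}\lambda_\beta$.

By induction, $\P_\alpha$ preserves the regularity of $\lambda_\alpha$, and $\P_\alpha/G_\beta$ is $<\lambda_\beta$-directed closed for $\beta<\alpha$. Only regularity at a limit $\alpha$ needs comment. If $\lambda_\alpha$ became singular, its new cofinality would be below some $\lambda_\beta$ with $\beta<\alpha$. By closure it would already be singular in $V[G_\beta]$, although $|\P_\beta|<\lambda_\alpha$.

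The tails of the iteration are increasingly closed, so the final extension $V[G]$ satisfies $\ZFC$. Its regular uncountable cardinals are exactly the $\lambda_\alpha$. Each of them satisfies $\lambda_\alpha^{<\lambda_\alpha}=\lambda_\alpha$, so $\GCH$ holds.

For (A), fix $\B\in V[G]$ and $\lambda=\lambda_\alpha$. Take $\beta>\alpha$ so large that $V[G_\beta]$ contains a rank initial segment of $V[G]$ that includes $\B$, its subsets, and all runs and strategies. By the L\'evy--Solovay theorem, $\lambda_{\alpha+1}$ is supercompact in $V[G_\alpha]$. So Lemma~\ref{lift} gives $\SC(\lambda,\lambda^+)$ in $V[G_\beta]$. By Corollary~\ref{sc-det}, the game is determined there, and hence in $V[G]$.

For (B), let $\gamma=\sup_{n<\omega}\gamma_n$, where the $\gamma_n$ are increasing infinite cardinals above $\mu$. Suppose $\gcut$ does not win $\G^{\mu,<\nu}_{<\gamma}(\B)$. Then he wins none of the games $\G^{\mu,<\nu}_{<\gamma_n^+}(\B)$, so $\gchoose$ wins all of them by (A). She plays $\omega$ consecutive blocks. In the $n$'th block she follows her $n$'th strategy for $\gamma_n$ rounds, treating the current meet as the opening move. Each block ends with a nonzero meet, so she wins.
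\end{proof}

\subsection{Wider Partitions at a Single Cardinal}

\begin{theorem}\label{wide}
Suppose $\lambda<\kappa<\theta$, where $\kappa$ is supercompact and $\theta$ is strongly compact. Then some extension by $<\lambda$-closed forcing satisfies $\Det(\lambda,\mu)$ for all $2\le\mu\le\lambda^+$.
\end{theorem}

We adapt Magidor's iteration for full stationary reflection \cite{Magidor}. For a system $\F$ on $\kappa\times\kappa$, let
\[
T(\F)=\{\delta\in\kappa\cap\cof(\lambda)\mid\text{there is a solution }f:\delta\to\delta\}.
\]
Call $\F$ \emph{bad} if $\gchoose$ does not win $\Gamma(\F,\kappa)$. By Lemma~\ref{systems}(2), badness is absolute for $<\lambda$-closed extensions.

\begin{lemma}\label{bookkeep}
If $\kappa=\lambda^+$ and $T(\F)$ is nonstationary, then $\gcut$ wins $\Gamma(\F,\kappa)$.
\end{lemma}

\begin{proof}
Let $C$ be a club of nonzero ordinals disjoint from $T(\F)$. Fix a surjection $\xi\mapsto(\xi_0,\xi_1)$ from $\lambda$ onto $\lambda\times\lambda$ with $\xi_0\le\xi$. In round $\xi$, $\gcut$ picks $\delta_\xi\in C$ above all earlier $\delta_\zeta$ and all earlier answers, picks a surjection $e_\xi:\lambda\to\delta_\xi$, and plays $e_{\xi_0}(\xi_1)$. His moves then enumerate $\delta=\sup_\xi\delta_\xi\in C\cap\cof(\lambda)$, and all answers lie below $\delta$. If $\gchoose$ won the run, her first answers would witness $\delta\in T(\F)$.
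\end{proof}

\begin{proof}[Proof of Theorem~\ref{wide}]
Let $G$ be $\Col(\lambda,<\kappa)$-generic and let $W=V[G]$. In $W$, define an iteration $\seq{\R_\alpha,\dot\Q_\alpha}{\alpha<\theta}$ with supports of size at most $\lambda$, and let $\R$ be its limit. In the extension by $\R_\alpha$, let $\Q_\alpha$ be the product, with supports of size at most $\lambda$, of the following posets:
\begin{itemize}[$\circ$]
\item the functions from ordinals below $\kappa$ into $\kappa+\alpha$, ordered by extension;
\item for each bad $\F$, the closed bounded subsets of $\kappa$ disjoint from $T(\F)$, ordered by end-extension.
\end{itemize}
These posets are $<\lambda$-closed, so $\R$ and its tails are $<\lambda$-closed. Each $\R_\alpha$ with $\alpha<\theta$ has size less than $\theta$, and $\R$ is $\theta$-c.c. Let $K$ be $\R$-generic over $W$, with initial segments $K_\alpha$.

\smallskip
\emph{Step 1: $\SC(\lambda,\kappa)$ holds in $W[K]$.} Take $j:W\to M^*\subseteq V[G^*]$ as in Lemma~\ref{lift}, with $\chi>\theta$. In $M^*$, define $m\in j(\R)$ with support contained in $j[\theta]$ as follows. Let $m(j(\alpha))$ name a lower bound of $\{j(r(\alpha))\mid r\in K\}$ if there is one, and the trivial condition otherwise. We show by induction on $\alpha\le\theta$ that $m\rest j(\alpha)\le j(r\rest\alpha)$ for all $r\in K$. The support of $j(r)$ is the pointwise image of the support of $r$, so limit steps are immediate.

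For the step from $\alpha$ to $\alpha+1$, let $K^*$ be $j(\R_\alpha)$-generic over $V[G^*]$ with $m\rest j(\alpha)\in K^*$. Lift $j$ to $W[K_\alpha]\to M^*[K^*]$. We need a lower bound for the image of the $\Q_\alpha$-generic filter. This image belongs to $M^*[K^*]$ and has size at most $\lambda$ there. Take its coordinatewise union. On the collapse coordinate we get a function with domain $\kappa$, which is a condition. On a coordinate $j(\F)$ we get a club in $\kappa$ disjoint from $j(T(\F))$. Adding the point $\kappa$ gives a condition, provided that $\kappa\notin j(T(\F))$.

Suppose that $\kappa\in j(T(\F))$, as witnessed by $f:\kappa\to\kappa$. Each $s\in[f]^{<\lambda}$ lies in $W[K_\alpha]$ and satisfies $j(s)=s\in j(\F)$. So $f$ is a solution of $\F$ on $\kappa$. It belongs to $V[G^*][K^*]$, which is an extension of $W[K_\alpha]$ by $<\lambda$-closed forcing. By Lemma~\ref{systems}, $\F$ is not bad in $W[K_\alpha]$, a contradiction.

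Thus $m$ is a lower bound of $j[K]$, and Lemma~\ref{lift} gives $\SC(\lambda,\kappa)$. In particular $\kappa$ remains regular, so $\kappa=\lambda^+$ and $\theta=\kappa^+$ in $W[K]$. Corollary~\ref{sc-det} now handles all $\mu\le\lambda$.

\smallskip
\emph{Step 2: $\SC(\lambda,\theta)$ holds in $W[K]$.} The cardinal $\theta$ is strongly compact in $W$. Let $i:W\to M'$ be the ultrapower by a fine $\theta$-complete ultrafilter on $[\chi]^{<\theta}$, for any $\chi\ge\theta$. The first $\theta$ stages of $i(\R)$ form $\R$, and $i$ extends each $r\in\R$ trivially. The rest of $i(\R)$ is $<\lambda$-closed in $M'[K]$, and hence in $W[K]$. Forcing with it lifts $i$ as required.

\smallskip
\emph{Step 3: $\Det(\lambda,\kappa)$ holds in $W[K]$.} Let $\F\in W[K]$ be a bad system on $\kappa\times\kappa$. By the chain condition, some $W[K_\alpha]$ with $\alpha<\theta$ contains $\F$ and a witness for each point of $T(\F)^{W[K]}$. The system is bad there too, so $\Q_\alpha$ adds a club disjoint from this set. By Lemma~\ref{bookkeep}, every game $\Gamma(\F,\kappa)$ is therefore determined in $W[K]$.

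Now suppose $\gcut$ does not win $\G^\kappa_{<\lambda}(\B)$. Fix $\bar b$ and a nonempty set $Z$ of at most $\kappa$ many $\kappa$-partitions. He does not win $\Gamma(\F_{\bar b},Z)$. After enumerating $Z$ by $\kappa$, we see that this game is determined, so $\gchoose$ wins it. By Step 2 and Lemma~\ref{compact}, she wins $\G^\kappa_{<\lambda}(\B)$.
\end{proof}

\section{Undetermined Cut and Choose Games}\label{sec-undet}

We now work in $\ZFC$. We begin with the following two theorems.

\begin{theorem}\label{final-round}
For every infinite cardinal $\lambda$ there is a $\lambda$-distributive complete Boolean algebra $\B$ on which $\gchoose$ does not win $\G^2_\lambda(\B)$. Hence $\G^\mu_\gamma(\B)$ is undetermined whenever $\mu\ge2$ and $\lambda\le\gamma<\lambda^+$.
\end{theorem}

\begin{theorem}\label{limits}
If $\gamma>\omega$ and $\Det(\gamma,\mu)$ holds, then $\gamma$ is a cardinal, and either
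\begin{enumerate}
\item $\gamma$ is regular, $\mu\le\gamma^+$, and $2^{<\gamma}\le\gamma^+$; or
\item $\gamma$ is a strong limit of countable cofinality, and $\mu<\gamma$.
\end{enumerate}
\end{theorem}

In each case we find a distributive forcing that destroys a stationary set, and we show that a winning strategy for $\gchoose$ would preserve that set. This is the plan of Zapletal's example at length $\omega$, and also of \cite[Theorem 3.2]{Levine}.

\subsection{Approachability and Club Shooting}

For a set of ordinals $A$, let $\Lim(A)$ be the set of $\beta>0$ with $\sup(A\cap\beta)=\beta$. It contains $\sup A$ if $A$ is nonempty and has no maximum.

\begin{definition}
Let $\tau<\kappa$ be regular. A set $T\subseteq\kappa\cap\cof(\tau)$ is \emph{approachable} if there are a sequence $\vec a=\seq{a_\alpha}{\alpha<\kappa}$ and, for each $\epsilon\in T$, a cofinal $A_\epsilon\subseteq\epsilon$ of order type $\tau$ whose proper initial segments all belong to $\{a_\alpha\mid\alpha<\epsilon\}$.
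\end{definition}

If such a $T$ is stationary, then every $z\in H(\Theta)$ belongs to some $N\prec H(\Theta)$ with $\vec a\in N$ and $N\cap\kappa=\epsilon\in T$. All proper initial segments of $A_\epsilon$ then lie in $N$.

\begin{fact}\label{shelah}
Let $\tau<\kappa$ be regular. If $\tau^+<\kappa$ or $\kappa^{<\tau}=\kappa$, then $\kappa\cap\cof(\tau)$ has an approachable stationary subset.
\end{fact}

The first case is a theorem of Shelah \cite[Section 1]{Shelah}; see also \cite{Eisworth}. For the second, let $\vec a$ enumerate $[\kappa]^{<\tau}$. Inside any club, build an increasing $\tau$-sequence in which each term exceeds the index of the set of earlier terms.

Suppose $\cf\delta>\lambda$ and $S$ is a set of limit ordinals. Let $\CC_\lambda(S,\delta)$ be the poset of nonempty closed bounded subsets of $\delta$ of size at most $\lambda$ that are disjoint from $S$, ordered by end-extension. It is separative, and it adds a closed unbounded subset of $\delta$ disjoint from $S$. The next lemma is a variant of the usual distributivity argument for club shooting (see \cite{AS}).

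\begin{lemma}\label{distrib}
Let $\tau\le\lambda$ be regular. Suppose that for each $z\in H(\Theta)$ there are $N\prec H(\Theta)$ with $z\in N$ and a cofinal subset $A$ of $N\cap\delta$ of order type $\tau$, such that $\Lim(A)\cap S=\emptyset$ and all proper initial segments of $A$ lie in $N$. Then $\CC_\lambda(S,\delta)$ is $\tau$-distributive.
\end{lemma}

\begin{proof}
Let $c_0$ be a condition and let $\seq{D_i}{i<\tau}$ be dense open sets. Take $N$ containing these objects and the poset, and take $A$ as in the hypothesis. Note that $\tau\subseteq N$. Given $c_i\in N$, let $c_{i+1}$ be its least extension in $D_i$ whose maximum exceeds the first point of $A$ above $\max c_i$. Then $c_{i+1}\in N$.

At a limit $i\le\tau$, let $\beta=\sup_{k<i}\max c_k$ and $c_i=\{\beta\}\cup\bigcup_{k<i}c_k$. This is a condition because $\beta\in\Lim(A)$. If $i<\tau$, then $\beta<\sup A$ and the construction so far is definable from $A\cap\beta$ and other parameters in $N$, so $c_i\in N$. Finally, $c_\tau$ belongs to every $D_i$.
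\end{proof}

\begin{lemma}\label{goodS}
Let $\lambda$ be an infinite cardinal and let $\kappa>\lambda$ be regular, with $\kappa>\lambda^+$ if $\lambda$ is regular. Every stationary subset of $\kappa\cap\cof(\omega)$ has a stationary subset $S$ such that:
\begin{enumerate}
\item for each regular $\tau\le\lambda$ there is an approachable stationary $T\subseteq\kappa\cap\cof(\tau)$ whose witnesses satisfy $\Lim(A_\epsilon)\cap S=\emptyset$;
\item $\CC_\lambda(S,\kappa)$ is $\lambda$-distributive.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the given set into stationary sets $S_i$ for $i<\lambda^+$. For each regular $\tau\le\lambda$ we have $\tau^+<\kappa$, so we can fix an approachable stationary $T_\tau\subseteq\kappa\cap\cof(\tau)$. Say that $i$ \emph{fails at $\tau$} if $\Lim(A_\epsilon)$ meets $S_i$ for all but nonstationarily many $\epsilon\in T_\tau$.

At most $\tau$ indices fail at $\tau$. Otherwise, intersecting $\tau^+$ clubs gives one $\epsilon$ for which $\Lim(A_\epsilon)$, a set of size at most $\tau$, meets $\tau^+$ disjoint sets. So some $i<\lambda^+$ fails at no $\tau$, and $S=S_i$ satisfies (1). By Lemma~\ref{distrib}, the poset is $\tau$-distributive for all regular $\tau\le\lambda$. This implies (2) also when $\lambda$ is singular.
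\end{proof}

\subsection{Winning Strategies and Stationary Sets}

We say that $\B$ \emph{preserves} $S\subseteq\kappa$ if it forces that $S$ meets every closed unbounded subset of the ordinal $\kappa$. In the next lemma, case (a) is routine. Case (b) is the one that handles singular lengths: a strategy for partitions of singular size $\mu$ also controls names for ordinals below $\mu^+$.

\begin{lemma}\label{key}
Let $\kappa$ be regular and uncountable, and assume one of the following:
\begin{enumerate}[\upshape(a)]
\item $\mu=\kappa$;
\item $\mu$ is singular and $\kappa=\mu^+$;
\item $\mu=2$ and $\kappa\cap\cof(\omega)$ has a nonreflecting stationary subset.
\end{enumerate}
If $\gchoose$ wins $\G^\mu_\omega(\B)$, then $\B$ preserves all stationary subsets of $\kappa\cap\cof(\omega)$.
\end{lemma}

\begin{proof}
There are disjoint stationary sets $S_i\subseteq\kappa\cap\cof(\omega)$ for $i<\mu$ and, for each $\delta<\kappa$, an index $i(\delta)<\mu$ and a cofinal set $C_\delta\subseteq\delta$ such that
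\begin{equation}\label{avoid}
\Lim(C_\delta)\cap S_{i(\delta)}=\emptyset.
\end{equation}
In cases (a) and (b), take any disjoint stationary sets, and take $C_\delta$ of order type $\cf\delta$. Then $|\Lim(C_\delta)|<\mu$, so a suitable index exists. In case (c), split the nonreflecting set in two. Take $C_\delta$ to be a club avoiding both parts if $\cf\delta>\omega$, and of order type $\cf\delta$ otherwise.

Fix a winning strategy for $\gchoose$. The meets along any increasing $\omega$-sequence of positions have a nonzero lower bound. We will use the following observation twice.

\smallskip
$(\dagger)$ \emph{Let $S\subseteq\kappa\cap\cof(\omega)$ be stationary, let $\dot C$ name a subset of $\kappa$, and let $p$ be a position. Suppose that for all $q\supseteq p$ and $\beta<\kappa$ there are $q'\supseteq q$ and $\beta'<\kappa$ with $[q']\Vdash\dot C\cap[\beta,\beta')\ne\emptyset$. Then some nonzero $b\le[p]$ forces $\Lim(\dot C)\cap S\ne\emptyset$.}
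\smallskip

To see this, take $N\prec H(\Theta)$ containing these objects and the strategy, with $N\cap\kappa=\epsilon\in S$. Let $\seq{\beta_n}{n<\omega}$ be cofinal in $\epsilon$. By elementarity there are positions $p\subseteq q_0\subseteq q_1\subseteq\cdots$ in $N$ such that $[q_n]$ forces $\dot C\cap[\beta_n,\epsilon)\ne\emptyset$. Then $b=\bigwedge_n[q_n]$ forces $\epsilon\in\Lim(\dot C)$.

Let $\dot\alpha$ name an ordinal below $\kappa$. Say that $\dot\alpha$ \emph{escapes at} $p$ if there are no $q\supseteq p$ and $\beta<\kappa$ with $[q]\Vdash\dot\alpha<\beta$. We claim that no name escapes at any position.

Suppose otherwise. Then there are $p$ and $\dot\delta$ such that $\dot\delta$ escapes at $p$ and is minimal in the following sense: if $q\supseteq p$ and $[q]\Vdash\dot\alpha<\dot\delta$, then $\dot\alpha$ does not escape at $q$. For if there were no such pair, we could build an increasing sequence of positions whose combined meet forces an infinite descending sequence of ordinals. Both properties of $(p,\dot\delta)$ persist when $p$ is extended. After asking for $i(\dot\delta)$, we may thus assume that $[p]\Vdash i(\dot\delta)=i$ for a fixed $i<\mu$.

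Given $q\supseteq p$ and $\beta<\kappa$, extend $q$ by asking whether $\dot\delta>\beta$. The answer is positive, since $\dot\delta$ escapes at $p$. The new meet forces that $\min(C_{\dot\delta}\setminus\beta)$ exists and is less than $\dot\delta$. By minimality, a further extension bounds this ordinal below $\kappa$. So $(\dagger)$ applies to $C_{\dot\delta}$ and $S_i$, contradicting \eqref{avoid}. This proves the claim.

Now let $\bar b$ force that $\dot C$ is closed unbounded in $\kappa$. By the claim, no name $\min(\dot C\setminus\beta)$ escapes at any position. So $(\dagger)$, applied to the opening move $\bar b$, shows that any given stationary $S\subseteq\kappa\cap\cof(\omega)$ is forced to meet $\dot C$ by some nonzero $b\le\bar b$.
\end{proof}

The next lemma is proved as in \cite[Lemma 3.3]{Levine}.

\begin{lemma}\label{preserve}
Let $\lambda<\kappa$ be regular and let $T\subseteq\kappa\cap\cof(\lambda)$ be approachable and stationary. If $\gchoose$ wins $\G^\kappa_\lambda(\B)$, then $\B$ preserves $T$.
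\end{lemma}

\begin{proof}
Let $\bar b$ force that $\dot C$ is closed unbounded in $\kappa$. Take $N\prec H(\Theta)$ containing $\B$, $\bar b$, $\dot C$, $\vec a$, and a winning strategy, with $N\cap\kappa=\epsilon\in T$. Let $\seq{\beta_\xi}{\xi<\lambda}$ enumerate $A_\epsilon$ increasingly. Let $\gcut$ open with $\bar b$ and ask for $\min(\dot C\setminus\beta_\xi)$ in round $\xi$. Each answer is computed from a proper initial segment of $A_\epsilon$, so it lies in $N\cap\kappa=\epsilon$. The final meet forces $\epsilon\in\dot C$.
\end{proof}

We also need a result of Zapletal \cite{Zapletal} for $\lambda=\omega$ and of Dobrinen \cite[Theorem 16]{Dobrinen2007} in general. We include the argument.

\begin{lemma}\label{bernstein}
If $\lambda$ is regular, $2^{<\lambda}=\lambda$, and $\gchoose$ wins $\G^2_\lambda(\B)$, then she wins $\G^{2^\lambda}_\lambda(\B)$.
\end{lemma}

\begin{proof}
Call $e:{}^{<\lambda}2\to{}^{<\lambda}2$ \emph{splitting} if it is monotone and $e(s^\frown0)$ and $e(s^\frown1)$ are always incompatible. Such a map induces an injection $\bar e:{}^\lambda2\to{}^\lambda2$. There are at most $2^\lambda$ splitting maps. So Bernstein's construction gives a set $R\subseteq{}^\lambda2$ of size $2^\lambda$ that includes the range of no $\bar e$.

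Fix a winning strategy in the binary game, and let $\dot r$ name a member of $R$. Say that $t\in{}^{<\lambda}2$ is \emph{reached above} a position $q$ if $[q']\Vdash t\subseteq\dot r$ for some $q'\supseteq q$. Every position $p$ has an extension $q$ above which all reached sequences are compatible. Otherwise we could build a splitting map $e$ and a tree of positions $p_s\supseteq p$ with $[p_s]\Vdash e(s)\subseteq\dot r$, taking unions at limits. For each $x\in{}^\lambda2$, the run along $x$ would have a nonzero meet forcing $\dot r=\bar e(x)$. Then $R$ would include the range of $\bar e$.

For such a $q$, let $r$ be the union of the sequences reached above $q$. Continuing from $q$ by asking for all digits of $\dot r$ shows that $r\in R$.

In the wider game, $\gchoose$ maintains an auxiliary position. When asked for $\dot r_\xi$ in round $\xi$, she extends her position to some $q$ as above and answers with the corresponding $r_\xi$. She then extends it by asking for the first $\xi$ digits of $\dot r_\zeta$, for all $\zeta\le\xi$. The replies agree with $r_\zeta$. So the final meet of the auxiliary run is nonzero and forces $\dot r_\xi=r_\xi$ for all $\xi$.
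\end{proof}

\begin{proof}[Proof of Theorem~\ref{final-round}]
The second statement follows from the first by Lemma~\ref{basic}(1).

If $\lambda$ is singular, take $S\subseteq\lambda^+$ from Lemma~\ref{goodS}. The poset $\CC_\lambda(S,\lambda^+)$ is $\lambda$-distributive and does not preserve $S$. By Lemma~\ref{key}(b), $\gchoose$ does not win $\G^\lambda_\omega$ on it. By Lemma~\ref{basic}(3), she does not win $\G^2_\lambda$.

If $\lambda$ is regular, let
\[
\kappa=\begin{cases}\lambda^+&\text{if }2^{<\lambda}\le\lambda^+,\\ \lambda^{++}&\text{otherwise.}\end{cases}
\]
In the first case $\kappa^{<\lambda}=\kappa$. So in both cases Fact~\ref{shelah} gives an approachable stationary subset of $\kappa\cap\cof(\lambda)$. Split it into stationary sets $T_0$ and $T_1$. For $\epsilon\in T_1$, all points of $\Lim(A_\epsilon)$ other than $\epsilon$ have cofinality below $\lambda$. By Lemma~\ref{distrib}, $\CC_\lambda(T_0,\kappa)$ is $\lambda$-distributive.

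Suppose $\gchoose$ wins $\G^2_\lambda$ on this poset. If $2^{<\lambda}=\lambda$, she wins $\G^\kappa_\lambda$ by Lemma~\ref{bernstein}. If $2^{<\lambda}>\lambda$, then $2^\rho\ge\kappa$ for some $\rho<\lambda$, and she wins $\G^\kappa_\lambda$ by Lemma~\ref{basic}(2). By Lemma~\ref{preserve} the poset preserves $T_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}]
By Theorem~\ref{final-round}, $\gamma$ is a cardinal. Let $\kappa=\gamma^{++}$ if $\gamma$ is regular and $\kappa=\gamma^+$ if it is singular. Take $S$ from Lemma~\ref{goodS}, with $\lambda=\gamma$. Since $\CC_\gamma(S,\kappa)$ is $\gamma$-distributive, $\Det(\gamma,\mu)$ implies that $\gchoose$ wins $\G^\mu_{<\gamma}$ on it.

If $\gamma$ is regular, she does not win $\G^\kappa_\omega$, by Lemma~\ref{key}(a). Hence $\mu<\kappa$, and Lemma~\ref{basic}(2) gives $2^\rho<\kappa$ for all $\rho<\gamma$. This is (1).

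If $\gamma$ is singular, she does not win $\G^\gamma_\omega$, by Lemma~\ref{key}(b). Hence $\mu<\gamma$. Lemma~\ref{basic}(2) gives $2^\rho<\gamma$ for all $\rho<\gamma$, and Lemma~\ref{basic}(3) gives $\cf\gamma=\omega$. This is (2).
\end{proof}

The same method proves \cite[Conjecture 1]{Levine}. For $L$, one could also use \cite[Theorem 3]{Zapletal} in place of Lemma~\ref{key}(c).

\begin{corollary}\label{conj}
Let $\gamma>\omega$. If $\kappa>|\gamma|^+$ is regular and $\kappa\cap\cof(\omega)$ has a nonreflecting stationary subset, then $\Det(\gamma,\mu)$ fails for all $\mu\ge2$. In particular, in $L$ it fails for all $\gamma>\omega$, including $\gamma=\aleph_{\omega+1}$.
\end{corollary}

\begin{proof}
Lemma~\ref{goodS} gives a $|\gamma|$-distributive poset that does not preserve some stationary subset of $\kappa\cap\cof(\omega)$. Neither player wins on it, by Lemmas~\ref{basic}(1) and~\ref{key}(c). In $L$, such nonreflecting sets exist at all successor cardinals \cite{Jensen}.
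\end{proof}

Theorem~\ref{limits} also shows that \cite[Theorem 2.10]{Levine}, which asserts determinacy at every regular length $\lambda\ge\kappa$ when $\kappa$ is supercompact, does not hold as stated. A supercompact $\kappa$ can satisfy $2^\kappa>\kappa^{++}$, and then $\Det(\kappa^+,2)$ fails. None of our proofs uses that statement.

\subsection{Determinacy at Consecutive Cardinals}

It remains to explain why the pairs $(\lambda,\lambda^+)$ of Theorem~\ref{wide} are missing from the global model.

\begin{theorem}\label{optimal}
Suppose $\Det(\lambda,2)$ holds for all infinite successor cardinals $\lambda$. Then $\GCH$ holds, and $\Det(\gamma,\mu)$ fails whenever $\gamma>\omega$ and $(\gamma,\mu)$ satisfies neither \textup{(A)} nor \textup{(B)}. In particular, in the model of Theorem~\ref{global}, \textup{(A)} and \textup{(B)} list exactly the true instances with $\gamma>\omega$.
\end{theorem}

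We extract generic embeddings from strategies by an argument that goes back to Silver and Solovay (see \cite[Section 2]{HSTW}).

\begin{lemma}\label{embedding}
Let $\theta$ be regular and uncountable, and let $\mu$ be infinite. If $\gchoose$ wins $\G^\mu_{<\theta}(\B)$ but not $\G^{\mu^+}_{<\theta}(\B)$, then some extension by $<\theta$-closed forcing has an elementary $j:V\to M$ with $M$ transitive and critical point $\mu^+$.
\end{lemma}

\begin{proof}
Let $\Q$ be the poset of positions for a winning strategy, ordered by extension. It is $<\theta$-closed. If every name for an ordinal below $\mu^+$ were decided by the meets of a dense set of positions, $\gchoose$ could win the wider game by extending an auxiliary position in each round. So there are $p$ and a name $\dot\alpha$ for such an ordinal that no $[q]$ with $q\supseteq p$ decides. Let $H\ni p$ be $\Q$-generic, and set
\[
U=\{A\in\mathcal P(\mu^+)^V\mid [q]\Vdash\dot\alpha\in A\text{ for some }q\in H\}.
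\]
For each $g:\mu^+\to\mu$ in $V$, $\gcut$ can ask for $g(\dot\alpha)$. By genericity, $g$ is constant on a member of $U$. So $U$ is a nonprincipal $V$-ultrafilter that is $\mu^+$-complete for sequences in $V$. Since $\Q$ adds no $\omega$-sequences, the ultrapower of $V$ by $U$ is well-founded. Its critical point is $\mu^+$.
\end{proof}

The next proposition is an analogue for games of the limitation on full stationary reflection at consecutive cardinals found by Jech and Shelah \cite{JS}.

\begin{proposition}\label{consecutive}
If $\lambda$ is regular and uncountable and $2^\lambda=\lambda^+$, then $\Det(\lambda,\lambda^+)$ and $\Det(\lambda^+,2)$ cannot both hold.
\end{proposition}

\begin{proof}
Suppose both hold. Let $\theta=\lambda^+$ and $\kappa=\lambda^{++}$. Take $S\subseteq\kappa\cap\cof(\omega)$ from Lemma~\ref{goodS}. Let $T\subseteq\kappa\cap\cof(\lambda)$, $\vec a$, and $\seq{A_\epsilon}{\epsilon\in T}$ witness part (1) of that lemma for $\tau=\lambda$. We first note:

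\smallskip
$(*)$ \emph{For each $\delta\in\kappa\cap\cof(\theta)$, either $S\cap\delta$ is nonstationary in $\delta$, or $\CC_\lambda(S,\delta)$ is not $\lambda$-distributive.}
\smallskip

Otherwise, let $e:\theta\to\delta$ be increasing, continuous, and cofinal. The set of limit $\xi$ with $e(\xi)\in S$ is a stationary subset of $\theta\cap\cof(\omega)$, and the $\lambda$-distributive poset $\CC_\lambda(S,\delta)$ does not preserve it. By Lemmas~\ref{basic}(1) and~\ref{key}(a), this contradicts $\Det(\lambda,\theta)$.

\smallskip
\emph{Step 1: There is a $\B$ on which $\gcut$ does not win $\G^2_{<\theta}(\B)$ and $\gchoose$ does not win $\G^\kappa_{<\theta}(\B)$.} One alternative of $(*)$ holds on a stationary set $E\subseteq\kappa\cap\cof(\theta)$. Since $\theta^\lambda=\theta$, every $z\in H(\Theta)$ belongs to some $N\prec H(\Theta)$ that is closed under $\lambda$-sequences and has $N\cap\kappa\in E$.

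Suppose the first alternative holds on $E$. For such an $N$, take a club $A\subseteq N\cap\kappa$ of order type $\theta$ that avoids $S$. Lemma~\ref{distrib} shows that $\CC_\theta(S,\kappa)$ is $\theta$-distributive. By Lemmas~\ref{basic}(1) and~\ref{key}(a), its completion is as required.

Suppose the second alternative holds on $E$. Let $\mathcal T$ be the set of $x\in[\kappa]^{\le\lambda}$ that have a cofinal subset $A$ of order type $\lambda$ such that $\Lim(A)\cap S=\emptyset$ and all proper initial segments of $A$ belong to $\{a_\alpha\mid\alpha\in x\}$. If $\mathcal T\cap[\delta]^{\le\lambda}$ were stationary for some $\delta\in E$, then models $N$ with $\vec a\in N$ and $N\cap\delta\in\mathcal T$ would make $\CC_\lambda(S,\delta)$ $\lambda$-distributive, by Lemma~\ref{distrib}. So for each $\delta\in E$ there is a club $\mathcal D_\delta\subseteq[\delta]^{\le\lambda}$ disjoint from $\mathcal T$.

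Let $\P$ consist of the continuous $\subseteq$-increasing sequences $\seq{x_i}{i\le\eta}$, with $\eta<\theta$, of members of $[\kappa]^{\le\lambda}\setminus\mathcal T$, ordered by end-extension. No set with a maximum is in $\mathcal T$, so $\P$ adds a continuous chain that avoids $\mathcal T$ and has union $\kappa$. Let $\B$ be the completion of $\P$.

Given a strategy for $\gcut$ in $\G^2_{<\theta}(\B)$, take $N$ containing it and $\P$, closed under $\lambda$-sequences, with $N\cap\kappa=\delta\in E$. The player $\gchoose$ builds a descending sequence $\seq{p_\xi}{\xi<\theta}$ in $\P\cap N$ below the opening move. In round $\xi$, the run so far and the new partition lie in $N$. The last term of $p_\xi$ is a subset of $\delta$, so it is included in some $y_\xi\in\mathcal D_\delta$, and $y_\xi\in N$. She takes $p_{\xi+1}\le p_\xi$ in $N$ whose last term includes $y_\xi$ and which lies below one of the pieces, and she selects that piece. At a limit $\xi<\theta$, the union of the earlier last terms is $\bigcup_{\zeta<\xi}y_\zeta\in\mathcal D_\delta$. Appending this set gives a lower bound $p_\xi\in N$. So she defeats the strategy.

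Suppose next that $\gchoose$ wins $\G^\kappa_\lambda(\B)$. Since $\kappa^\lambda=\kappa$, $\gcut$ may ask for members of the generic chain. Take $N\prec H(\Theta)$ containing $\P$, $\vec a$, and her strategy, with $N\cap\kappa=\epsilon\in T$. Let $\seq{\beta_\xi}{\xi<\lambda}$ enumerate $A_\epsilon$ increasingly. In round $\xi$, let $\gcut$ ask for the first member of the generic chain that contains both $\beta_\xi$ and the least $\alpha$ with $a_\alpha=A_\epsilon\cap\beta_\xi$. Her answer $x_\xi$ lies in $N$, so $x_\xi\subseteq\epsilon$. Thus $A_\epsilon$ witnesses that $x=\bigcup_{\xi<\lambda}x_\xi$ is in $\mathcal T$. The final meet forces every $x_\xi$ onto the generic chain. Since $x\ne\kappa$, these sets are bounded in the chain, so by continuity $x$ is on the chain too. This contradiction finishes Step 1.

\smallskip
\emph{Step 2: A contradiction.} By $\Det(\theta,2)$, $\gchoose$ wins $\G^2_{<\theta}(\B)$. By Lemma~\ref{basic}(2), she wins $\G^\theta_{<\theta}(\B)$. So Lemma~\ref{embedding} gives $j:V\to M\subseteq V[H]$ with critical point $\kappa$, where $H$ is generic for a $<\theta$-closed poset $\Q$. We show that $(*)$ fails in $M$ for $j(S)$ at $\delta=\kappa$.

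We have $\kappa<j(\kappa)=(\theta^+)^M$, and no $\lambda$-sequences are added, so $\cf^M\kappa=\theta$. The set $j(S)\cap\kappa=S$ is stationary in $V[H]$, because $\Q$ is countably closed. Hence it is stationary in $M$.

The models $V$, $M$, and $V[H]$ have the same subsets of $\kappa$ of size at most $\lambda$, so they compute the same poset $\CC=\CC_\lambda(S,\kappa)$. Since $\CC$ is $\lambda$-distributive in $V$, $\Q$ remains $<\theta$-closed after forcing with $\CC$. So $\CC\times\Q$ is $\lambda$-distributive, and $\CC$ is $\lambda$-distributive in $V[H]$. The intersection of $\lambda$ dense open subsets of $\CC$ is then dense in $M$ as well. This contradicts the elementarity of $j$.
\end{proof}

\begin{proposition}\label{arithmetic}
Suppose $\lambda$ is regular and uncountable, $\Det(\lambda,2)$ holds, and $2^\rho=\lambda^+$ for some $\rho<\lambda$. Then $\Det(\lambda,\lambda^+)$ holds and $2^\lambda=\lambda^+$.
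\end{proposition}

\begin{proof}
If $\gcut$ does not win $\G^{\lambda^+}_{<\lambda}(\B)$, then he does not win the binary game. So $\gchoose$ wins the binary game, and she wins $\G^{\lambda^+}_{<\lambda}(\B)$ by Lemma~\ref{basic}(2). This proves $\Det(\lambda,\lambda^+)$.

Let $\kappa=\lambda^{++}$ and take $S$ from Lemma~\ref{goodS}. On $\CC_\lambda(S,\kappa)$, $\gchoose$ wins $\G^{\lambda^+}_{<\lambda}$, but by Lemma~\ref{key}(a) she does not win $\G^\kappa_{<\lambda}$. Lemma~\ref{embedding} gives $j:V\to M$ with critical point $\kappa$ in an extension by $<\lambda$-closed forcing.

Suppose that $\vec x=\seq{x_\alpha}{\alpha<\kappa}$ is an injective sequence in ${}^\lambda2$, and let $x=j(\vec x)_\kappa$. Then $x\notin V$. Otherwise $j(x)=x$ would put $x$ on $\vec x$ by elementarity, and $j(\vec x)$ would not be injective. By Theorem~\ref{limits}, we can enumerate ${}^{<\lambda}2$ in order type $\lambda^+$. This enumeration is fixed by $j$, and $\lambda^+$ is regular in $M$. So all proper initial segments of $x$ lie in a set $D\in V$ that has size at most $\lambda$ in $V$.

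We finish with Silver's branch argument. Work in $V$, below a condition forcing these facts about $\dot x$ and $D$. Since $\dot x$ is forced to be new, closure lets us build conditions $q_s$ and sequences $t_s\in{}^{<\lambda}2$ for $s\in{}^{\le\rho}2$ such that $q_s\Vdash t_s\subseteq\dot x$. We make the $q_s$ decrease and the $t_s$ increase along branches, and we make $t_{s^\frown0}$ and $t_{s^\frown1}$ incompatible. The $t_s$ for $s\in{}^\rho2$ are then $\lambda^+$ distinct members of $D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Let $\rho$ be an infinite cardinal and let $\lambda=\rho^+$. By Theorem~\ref{limits}, $2^\rho\le\lambda^+$. If equality held, Proposition~\ref{arithmetic} would give $\Det(\lambda,\lambda^+)$ and $2^\lambda=\lambda^+$. This contradicts Proposition~\ref{consecutive}, since $\Det(\lambda^+,2)$ holds. So $\GCH$ holds.

Proposition~\ref{consecutive} now refutes $\Det(\lambda,\lambda^+)$ for every regular uncountable $\lambda$. Theorem~\ref{limits} refutes all remaining pairs outside (A) and (B).
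\end{proof}

We have not determined the consistency strength of these statements. Corollary~\ref{conj} shows that a single instance implies stationary reflection at all large regular cardinals, and Proposition~\ref{local} obtains a single instance from one strongly compact cardinal.

\begin{question}
Can the model of Theorem~\ref{global} be obtained from a proper class of strongly compact cardinals?
\end{question}

\begin{thebibliography}{HSTW22}

\bibitem[AS83]{AS} U. Abraham and S. Shelah, \emph{Forcing closed unbounded sets}, J. Symbolic Logic 48 (1983), 643--657.

\bibitem[Cum10]{Cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem[CFM01]{CFM} J. Cummings, M. Foreman, and M. Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. 1 (2001), 35--98.

\bibitem[Dob07]{Dobrinen2007} N. Dobrinen, \emph{More ubiquitous undetermined games and other results on uncountable length games in Boolean algebras}, Note Mat. 27 (2007), suppl.~1, 65--83.

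\bibitem[Dob08]{Dobrinen2008} N. Dobrinen, \emph{$\kappa$-stationary subsets of $\mathcal P_{\kappa^+}\lambda$, infinitary games, and distributive laws in Boolean algebras}, J. Symbolic Logic 73 (2008), 238--260.

\bibitem[Eis10]{Eisworth} T. Eisworth, \emph{Successors of singular cardinals}, in: Handbook of Set Theory, Springer, 2010, 1229--1350.

\bibitem[FOS21]{FOS} S. Fuchino, A. Ottenbreit Maschio Rodrigues, and H. Sakai, \emph{Strong downward L\"owenheim--Skolem theorems for stationary logics, I}, Arch. Math. Logic 60 (2021), 17--47.

\bibitem[HSTW22]{HSTW} P. Holy, P. Schlicht, C. Turner, and P. Welch, \emph{Asymmetric cut and choose games}, arXiv:2207.09199.

\bibitem[Jec84]{Jech1984} T. Jech, \emph{More game-theoretic properties of Boolean algebras}, Ann. Pure Appl. Logic 26 (1984), 11--29.

\bibitem[Jec03]{Jech2003} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem[JS90]{JS} T. Jech and S. Shelah, \emph{Full reflection of stationary sets below $\aleph_\omega$}, J. Symbolic Logic 55 (1990), 822--830.

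\bibitem[Jen72]{Jensen} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

\bibitem[K\"on04]{Koenig} B. K\"onig, \emph{Generic compactness reformulated}, Arch. Math. Logic 43 (2004), 311--326.

\bibitem[Lev26]{Levine} M. Levine, \emph{On determinacy for cut and choose games of uncountable length}, arXiv:2607.03444.

\bibitem[Mag82]{Magidor} M. Magidor, \emph{Reflecting stationary sets}, J. Symbolic Logic 47 (1982), 755--771.

\bibitem[She93]{Shelah} S. Shelah, \emph{Advances in cardinal arithmetic}, in: Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 355--383.

\bibitem[Ula64]{Ulam} S. Ulam, \emph{Combinatorial analysis in infinite sets and some physical theories}, SIAM Rev. 6 (1964), 343--355.

\bibitem[Zap95]{Zapletal} J. Zapletal, \emph{More on the cut and choose game}, Ann. Pure Appl. Logic 76 (1995), 291--301.

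\end{thebibliography}

\end{document}
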